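\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}

\title{Two-Sided Bounds on the Electromagnetic Decays of $B_c^\pm(2S)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive upper and lower bounds on the three main electromagnetic (EM) widths of the $B_c^\pm(2S)$ meson. The bounds are closed formulas in the meson and quark masses. They hold at the first nonvanishing order of the velocity expansion, for a class of potentials which contains the Cornell, logarithmic and Martin forms. With the measured hyperfine splittings, $m_c=1.62$ GeV, $m_b=4.96$ GeV and a $1P$ level at 6750 MeV, we get $1.6\le\Gamma(2{^1S_0}\to1{^3S_1}\gamma)/{\rm keV}\le5.9$. Published values run from 0.07 to 9.9 keV, and most are below 0.5 keV. If the $2P$ level is above 7.1 GeV, the two $1P\gamma$ channels obey $6.5\le10^3\,{\rm GeV}^2\sum\Gamma/k^3\le8.6$ for any mixing angle, where $k$ is the photon energy. The upper limit holds for every local potential and is stronger than the classical sum-rule bound.
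\end{abstract}

\section{Introduction}

The low-lying $c\bar b$ spectrum is now largely known from experiment. The CMS and LHCb Collaborations have resolved the two $2S$ states~\cite{CMS,LHCb2S}, and LHCb has seen the $1P$ multiplet~\cite{LHCb1P}. In 2026 the ATLAS Collaboration observed the $B_c^\ast$ meson~\cite{ATLAS}, so both $S$-wave hyperfine splittings are available. The EM decays of $B_c(2S)$ connect these states, but their widths have not been measured.

Wang {\sl et al.}~\cite{Wang} calculated the widths with the instantaneous Bethe-Salpeter (BS) method. They found 0.192, 2.24 and 11.4 keV for the $B_c^\ast\gamma$, $1P_1\gamma$ and $1P_1'\gamma$ channels. Other quark models~\cite{Ei,Ger,Ful,Ebert03,God} give results for the last two, electric dipole (E1), channels which differ by a factor of about five. The first channel is a hindered magnetic dipole (M1) transition and is still less certain. A light-front model gives 1.38 keV~\cite{Ridwan}, while a BS calculation made after the ATLAS result gives 0.140 keV~\cite{Wan}. The values collected in Ref.~\cite{Wan} run from 0.07 to 9.92 keV. Each of these numbers depends on one chosen interaction.

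Less is known without such a choice. Dipole sum rules give an upper limit on the $2S\to1P$ rate~\cite{Jackson,GM}, and an upper limit on $\psi(2S)\to\eta_c\gamma$ was derived in Ref.~\cite{RR}. For equal quark masses, the M1 amplitude through order $v^2$ ($v$ is the quark velocity) was obtained in Ref.~\cite{GOS} and, from effective field theory, in Ref.~\cite{BJV}. Relativistic transition operators for unequal masses are used in Refs.~\cite{Ebert03,OBM}. To get a width from any of these operators, one still needs wave functions.

In this paper we bound the required matrix elements on both sides by level spacings, so that no wave function has to be computed. We use the factorization and comparison methods with which Baumgartner, Grosse and Martin studied the order of levels~\cite{BGM}, and extend them to transitions. To our knowledge the final bounds, Eqs.~(\ref{E1final}) and (\ref{M1final}), are new.

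Section 2 contains the transition amplitudes and the proofs of the bounds. In Section 3 we insert the data, compare with earlier predictions, discuss the neglected corrections and conclude.

\section{Theoretical calculations}

We label $c$ and $\bar b$ by 1 and 2, with charges $Q_1=2/3$ and $Q_2=1/3$. We define
\begin{equation}
M=m_1+m_2,\qquad \mu=\frac{m_1m_2}{M},\qquad g_n=\frac{Q_1}{m_1^n}-\frac{Q_2}{m_2^n}.
\end{equation}
The $g_n$ are positive and satisfy
\begin{equation}\label{gid}
\mu g_3+\frac{g_1}{M}=g_2,\qquad
\mu g_3-\frac{g_1}{M}=\mu\Big(\frac{Q_1}{m_1^2}+\frac{Q_2}{m_2^2}\Big)\Big(\frac1{m_1}-\frac1{m_2}\Big)\ge0 .
\end{equation}

The leading Hamiltonian is $H=p^2/2\mu+V(r)$, with $V$ confining. In terms of the running string tension $\lambda(r)=\frac12(rV)''$, our assumption on its shape is
\begin{equation}\label{class}
\lambda>0,\qquad -3\lambda\le r\lambda'\le0,\qquad \lim_{r\to0}rV=-\kappa\le0 .
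\end{equation}
This allows a Coulomb term plus any confining positive superposition of $\ln r$ and the powers $r^\nu/\nu$ with $-1<\nu\le1$. From $(r^2V')'=2r\lambda$ and $(r^3V'')'=2r^2\lambda'$ we see that $r^2V'$ is positive and increasing, and that $V''\le-2\kappa/r^3$. In the proofs we take $rV$ smooth on $[0,\infty)$ and $\lambda$ constant at very large $r$. A potential such as $\ln r$ is a limit of these, obtained by freezing $\lambda$ at very small and very large $r$, and the inequalities survive the limit.

Let $u_1,u_2,u_P$ be the normalized reduced radial functions of the $1S$, $2S$ and $1P$ states, positive near the origin. Their energies are $E_1,E_2,E_P$. We write
\begin{equation}
a=E_P-E_1,\qquad b=E_2-E_P,\qquad \omega=a+b,\qquad \rho=\frac{u_2'(0)}{u_1'(0)},
\end{equation}
and let $d$ be any number with $0<d\le E_{2P}-E_2$. With $(O)_{12}=\langle1S|O|2S\rangle$, the matrix elements we need are
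\begin{equation}
D=-\int u_2\,r\,u_P\,dr,\quad f=2\mu bD^2,\quad T=\frac{(p^2)_{12}}{2\mu},\quad X=-2\mu\omega^2(r^2)_{12}.
\end{equation}
The matrix elements of $H$ and of $[H,[H,r^2]]$ give
\begin{equation}\label{virial}
T=-(V)_{12},\qquad (rV')_{12}=2T-X/4 .
\end{equation}

The E1 operator has the effective charge $\mu g_1$ and reaches only the $^1P_1$ component of the final state. With the mixing angle $\theta$ defined as in Ref.~\cite{Wang}, the standard widths~\cite{God} are
\begin{equation}\label{E1}
\Gamma_{1P_1\gamma}=S\,k^3\sin^2\theta,\qquad \Gamma_{1P_1'\gamma}=S\,k'^3\cos^2\theta,\qquad
S=\frac{2\alpha\mu g_1^2}{3b}\,f ,
\end{equation}
where $k$ and $k'$ are the photon energies. Thus $S=\sum\Gamma/k^3$ does not depend on $\theta$.

The hindered M1 amplitude starts at relative order $v^2$. We use the Pauli Hamiltonian with the spin-dependent forces of Eichten, Feinberg and Gromes~\cite{EF}, minimally coupled through $\bm\pi_i=\bm p_i-eQ_i\bm A_i$:
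\begin{equation}\label{Hs}
\begin{aligned}
H_\sigma={}&\sum_i eQ_i\Big[-\frac{\bm\sigma_i\cdot\bm B_i}{2m_i}+\frac{\{p_i^2,\bm\sigma_i\cdot\bm B_i\}}{8m_i^3}
-\frac{\bm\sigma_i\cdot(\bm E_i\times\bm p_i-\bm p_i\times\bm E_i)}{8m_i^2}\Big]\\
&-\frac{V'}{4r}\Big[\frac{\bm\sigma_1\cdot\bm r\times\bm\pi_1}{m_1^2}-\frac{\bm\sigma_2\cdot\bm r\times\bm\pi_2}{m_2^2}\Big]\\
&+\frac{V_2'}{2r}\Big(\frac{\bm\sigma_1}{m_1}+\frac{\bm\sigma_2}{m_2}\Big)\cdot\bm r\times\Big(\frac{\bm\pi_1}{m_1}-\frac{\bm\pi_2}{m_2}\Big)
+c_{\rm hf}\,\bm\sigma_1\cdot\bm\sigma_2\,\delta^3(\bm r).
\end{aligned}
\end{equation}
The tensor force and the anomalous moments enter this amplitude only at higher order. We include no magnetic operator of the kind induced by a Lorentz-scalar potential, because it is absent from the $1/m^2$ matching to QCD~\cite{BJV}. For the short-range spin-orbit potential we assume
\begin{equation}\label{V2}
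V_2'\ge0,\qquad (rV_2')'\le0,\qquad V''\le V_2'' .
\end{equation}
One-gluon exchange, $V_2=-\kappa/r$, satisfies these conditions.

The emitted photon has $\bm A=\bm\epsilon^\ast e^{-i\bm k\cdot\bm x}$ and $\bm E=-ik\bm A$. These are evaluated at $\bm x_1=\mu\bm r/m_1$ and $\bm x_2=-\mu\bm r/m_2$, and to this order $k=\omega$ inside the amplitude. Between singlet and triplet, $\langle\bm\sigma_2\rangle=-\langle\bm\sigma_1\rangle$. With $\bm B_0=-i\bm k\times\bm\epsilon^\ast$ we write the amplitude as $-\frac e2\langle\bm\sigma_1\rangle\cdot\bm B_0\,\mathcal A$, so that
\begin{equation}\label{M1width}
\Gamma_{B_c^\ast\gamma}=\alpha k^3\mathcal A^2 .
\end{equation}

The contact term gives the hyperfine splittings $\Delta_n\propto u_n'(0)^2$, so $\rho=\sqrt{\Delta_2/\Delta_1}$. At first order it also gives the radial functions of $2^1S_0$ and $1^3S_1$ the overlap $-\rho\Delta_1/\omega$. Spin-independent corrections leave them orthogonal.

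In the three spin-orbit terms, only the part $\frac12\bm B_0\times\bm x_i$ of $\bm A_i$ contributes between $S$ waves. We use
\[
\bm r\times(\bm B_0\times\bm r)\to\tfrac23r^2\bm B_0,\qquad
(\bm B_0\times\bm r)\times\bm p\to-\tfrac23\bm B_0\,\bm r\cdot\bm p ,
\]
where the products are symmetrized, and $(\bm r\cdot\bm p)_{12}=-\frac i2\mu\omega(r^2)_{12}$. The first five terms of Eq.~(\ref{Hs}) then give, in order,
\begin{equation}\label{terms}
\begin{gathered}
\mathcal A_1=-g_1\frac{\rho\Delta_1}{\omega}+\frac{\mu g_3X}{12},\qquad
\mathcal A_2=-\mu g_3T,\qquad \mathcal A_3=-\frac{\mu g_3X}{24},\\
\mathcal A_4=-\frac{\mu g_3}{6}(rV')_{12},\qquad
\mathcal A_5=\frac13\Big(\mu g_3-\frac{g_1}{M}\Big)C,\qquad C=(rV_2')_{12}.
\end{gathered}
\end{equation}

There is also a recoil term. For total momentum $-\bm k$, the second line of Eq.~(\ref{Hs}) contains $i[K,H]$, where
\[
K=\frac1{4M}\Big(\frac{\bm\sigma_1}{m_1}-\frac{\bm\sigma_2}{m_2}\Big)\cdot\bm p\times\bm k .
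\]
The final state is therefore multiplied by $1+iK$, and it can be reached by the convection term $-eg_1\bm p\cdot\bm\epsilon^\ast$. The matrix element of $ieg_1K\,\bm p\cdot\bm\epsilon^\ast$ gives $\mathcal A_6=-g_1T/3M$. Adding the six terms and using Eq.~(\ref{virial}), we get
\begin{equation}\label{amp}
-\mathcal A=g_1\frac{\rho\Delta_1}{\omega}+\Big(4\mu g_3+\frac{g_1}{M}\Big)\frac T3-\frac{\mu g_3X}{12}-\Big(\mu g_3-\frac{g_1}{M}\Big)\frac C3 .
\end{equation}
Two limits check this result. For $m_1=m_2=m$ and $Q_2=-Q_1$, the part of $\mathcal A/g_1$ without $\Delta_1$ is $(-k^2r^2/24-5p^2/6m^2)_{12}$, as in Refs.~\cite{GOS,BJV}. For $m_2\to\infty$ and $V=V_2=-\kappa/r$ it is $(-k^2r^2/6-2p^2/3m_1^2+\kappa/3m_1r)_{12}$, the hydrogenic result~\cite{Drake}.

It remains to bound $f$, $T$ and $X$. We rescale $r$ so that $2\mu=1$, which changes none of them, and write $H_l$ for the radial Hamiltonians.

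We begin with the upper bound on $f$, which does not need Eq.~(\ref{class}). Let $D_{ij}=\int u_i\,r\,u_{jP}\,dr$ be the $iS$--$jP$ dipole integral. The radial equations give
\begin{equation}\label{comm}
(H_1-E_i)ru_i=-2(u_i'-u_i/r),\qquad (H_0-E_P)ru_P=-2(u_P'+u_P/r).
\end{equation}
By completeness, these lead to the known sum rules
\begin{equation}\label{sumrules}
\sum_j(2E_{jP}-E_i-E_{i'})D_{ij}D_{i'j}=6\delta_{ii'},\qquad \sum_i(E_i-E_P)D_{i1}^2=-1 .
\end{equation}
Put $f_1=aD_{11}^2$, $x_j=E_{jP}-E_1$ and $y_j=E_{jP}-E_2$. The second rule gives $f_1\ge1+f$. The first gives
\begin{equation}
\begin{gathered}
\sum_{j\ge2}x_jD_{1j}^2=3-f_1,\qquad \sum_{j\ge2}y_jD_{2j}^2=3+f,\\
\sum_{j\ge2}(x_j+y_j)D_{1j}D_{2j}=(a-b)D_{11}D .
\end{gathered}
\end{equation}
The classical bound $f\le2$~\cite{Jackson,GM} follows from $f_1\le3$ alone. We also keep the off-diagonal rule, as is done for optical susceptibilities in Ref.~\cite{Kuzyk}. For $j\ge2$,
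\[
\frac{(x_j+y_j)^2}{x_jy_j}=4+\frac{\omega^2}{x_jy_j}\le\frac{(\omega+2d)^2}{d(\omega+d)} .
\]
The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{Lambda}
\Lambda f_1f\le(3-f_1)(3+f),\qquad \Lambda=\frac{(a-b)^2}{ab}\,\frac{d(\omega+d)}{(\omega+2d)^2}.
\end{equation}
Inserting $f_1\ge1+f$ on both sides, we find, for any local potential with $b>0$,
\begin{equation}\label{fupper}
f(1+f)\le\frac{6}{1+\Lambda}.
\end{equation}

The other bounds rest on five monotonicity properties of the wave functions. Define
\begin{equation}
R=\frac{u_1}{r},\quad \phi=-\frac{R'}{R},\quad \tilde\phi=-\Big(\ln\frac{u_P}{r^2}\Big)',\quad U_a=\frac{2\phi}{r},\quad U_b=2\phi' .
\end{equation}
The radial equations become
\begin{equation}\label{riccati}
V-E_1=\phi^2-\phi'-\frac{2\phi}{r},\qquad V-E_P=\tilde\phi^2-\tilde\phi'-\frac{4\tilde\phi}{r}.
\end{equation}
Both functions are smooth at the origin, and $\phi(0)=\kappa/2$. At large $r$ both have the usual differentiable expansion $\sqrt{\lambda r}+O(r^{-1/2})$. Below, ``increasing'' and ``decreasing'' are meant in the weak sense.

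We shall use the following sign rule several times. {\it Suppose that $J$ vanishes at $0$ and $\infty$, and that $J'$ is a positive function times a function $L$ which decreases on every interval where $J<0$. Then $J\ge0$.} Indeed, on a maximal interval with $J<0$, the derivative $J'$ must be negative at some point and positive at a later one. This is impossible if $L$ decreases there.

(i) {\it $\phi$ and $\tilde\phi$ increase.} This is the result of Ref.~\cite{BGM}. Differentiating Eq.~(\ref{riccati}) gives
\begin{equation}\label{first}
(r^2R^2\phi')'=R^2(2\phi-r^2V'),\qquad (u_P^2\tilde\phi')'=\frac{u_P^2}{r^2}(4\tilde\phi-r^2V').
\end{equation}
The sign rule applies because $r^2V'$ increases. In particular $\phi\ge0$.

(ii) {\it $r^2U_b$ increases.} Let $N=r^2\phi'\ge0$. Dividing the first of Eqs.~(\ref{first}) by $R^2$ and differentiating, we get
\begin{equation}
(R^2N')'=\frac{2R^2}{r^2}\big[N(N+1)-r^3\lambda\big].
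\end{equation}
By Eq.~(\ref{class}), $r^3\lambda$ increases. The bracket thus decreases wherever $N'<0$, and the sign rule gives $N'\ge0$.

(iii) {\it $U_a$ and $U_b$ decrease, and $0<U_b\le U_a$.} We multiply the first of Eqs.~(\ref{riccati}) by $r$ and differentiate three times:
\begin{equation}
(r^5R^2\phi''')'=r^4R^2\big[6(\phi+r\phi')\phi''+6\phi'^2-2\lambda'\big].
\end{equation}
Suppose that $\phi''$ is positive somewhere. As it vanishes at infinity, it has a positive maximum at some $r_0\ge0$, and $r^5R^2\phi'''=0$ there. The right-hand side is positive just beyond $r_0$. Hence $\phi'''>0$ just beyond $r_0$, which contradicts the maximum. So $\phi''\le0$ and $U_b$ decreases. Being positive at large $r$, $U_b$ is positive everywhere. Concavity and $\phi(0)\ge0$ give $U_b\le U_a$, and then $rU_a'=U_b-U_a\le0$.

For the last two properties we introduce
\begin{equation}
h=\frac{u_2}{u_1},\qquad \xi=ru_1,\qquad \tau=-\frac{u_1h'}{\sqrt\omega},\qquad G=\frac{u_P}{\xi},\qquad \zeta=\frac{rG'}{G}.
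\end{equation}
Here $\tau$ is the Darboux transform of $u_2$~\cite{Crum}. We have $(u_1^2h')'=-\omega u_1u_2$, and $u_2$ has one node. It follows that $\tau>0$, $\int\tau^2dr=1$ and
\begin{equation}\label{parts}
(O)_{12}=-\frac1{\sqrt\omega}\int u_1\tau\,O'\,dr,\qquad \lim_{r\to0}\frac\tau\xi=\frac{\rho\sqrt\omega}{3},
\end{equation}
where $O$ is a function of $r$. The radial equations give
\begin{equation}\label{partners}
(H_1-U_a)\xi=E_1\xi,\qquad H_1u_P=E_Pu_P,\qquad (H_1+U_b)\tau=E_2\tau .
\end{equation}

(iv) {\it $u_P/\xi$ and $\tau/u_P$ increase.} By Eq.~(\ref{partners}),
\begin{equation}\label{wronsk}
(\xi u_P'-\xi'u_P)'=(U_a-a)\xi u_P,\qquad (u_P\tau'-u_P'\tau)'=(U_b-b)u_P\tau .
\end{equation}
Property (iii) and the sign rule show that both Wronskians are nonnegative.

(v) {\it $\zeta$ is nonnegative and increases.} The first statement is part of (iv). The first of Eqs.~(\ref{wronsk}) is equivalent to
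\[
r\zeta'=-3\zeta-\zeta^2+2r\phi(1+\zeta)-ar^2 .
\]
We apply $\partial_r^2-r^{-1}\partial_r$, which removes the term with $a$:
\begin{equation}
\begin{aligned}
r\zeta'''+(4+2\zeta-2r\phi)\zeta''={}&\Big[\frac{4+2\zeta}{r}+2\phi+4r\phi'-2\zeta'\Big]\zeta'\\
&+r(1+\zeta)(U_a+U_b)' .
\end{aligned}
\end{equation}
We have $\zeta'(0)\ge0$ and $\zeta'(\infty)=0$. If $\zeta'$ were negative somewhere, it would have a negative interior minimum. There the left-hand side would be nonnegative and the right-hand side negative. Hence $\zeta'\ge0$.

We now turn these properties into bounds. Let $\langle O\rangle_w=\int wO\,dr/\int w\,dr$ for a positive weight $w$. We use Chebyshev's inequality, which says that two increasing functions have a nonnegative covariance in any weight. Integrating Eq.~(\ref{wronsk}) and the analogous equation for $\xi$ and $\tau$ gives
\begin{equation}\label{means}
\langle U_a\rangle_{\xi u_P}=a,\qquad \langle U_b\rangle_{u_P\tau}=b,\qquad \langle U_a+U_b\rangle_{\xi\tau}=\omega .
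\end{equation}
By (iv), the weights $u_P\tau$ and $\xi\tau$ are $\xi u_P$ times increasing functions. Since $U_a$ decreases,
\begin{equation}\label{Ua}
\langle U_a\rangle_{u_P\tau}\le a,\qquad \langle U_a\rangle_{\xi\tau}\le a .
\end{equation}
Together with (iii), these relations also show that $0<b\le a$.

Consider first the lower bound on $f$. Put $s=\int u_P\tau\,dr$ and $z=\langle\zeta\rangle_{u_P\tau}$. Since $D=-(r^2G)_{12}$, Eq.~(\ref{parts}) gives
\begin{equation}\label{D}
D=\frac{s(2+z)}{\sqrt\omega}.
\end{equation}
A second expression follows from Eq.~(\ref{comm}):
\begin{equation}\label{bD}
bD=\int\Big(u_2u_P'-u_2'u_P+\frac{2u_2u_P}{r}\Big)dr=s\sqrt\omega+(3G+rG')_{12}.
\end{equation}
In the last term we use Eq.~(\ref{parts}) with $(3G+rG')'=r^{-3}(r^4G')'$, and integrate by parts. Because $G$ and $\tau/\xi$ increase,
\begin{equation}
(3G+rG')_{12}=\frac1{\sqrt\omega}\int r^4G'\Big(R^2\frac\tau\xi\Big)'dr
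\ge-\frac{s}{\sqrt\omega}\langle U_a\zeta\rangle_{u_P\tau}\ge-\frac{s\,az}{\sqrt\omega}.
\end{equation}
The last step uses Chebyshev's inequality with (iii) and (v), and then Eq.~(\ref{Ua}). Comparing Eqs.~(\ref{D}) and (\ref{bD}), we get $b(2+z)\ge\omega-az$, that is,
\begin{equation}\label{z}
2+z\ge\frac{3a+b}{\omega}.
\end{equation}

Next we show that $s$ is close to one. Averages without a subscript are taken in the weight $u_P^2$. Integration by parts gives
\[
\beta_n\equiv(n+4)\frac{\langle r^{n-1}\rangle}{\langle r^n\rangle}=\frac{2\langle r^n\tilde\phi\rangle}{\langle r^n\rangle},
\]
which increases with $n$ by (i). The inequality $\beta_{-1}\beta_0\le\beta_1\beta_2$ reads $\langle r^{-2}\rangle\langle r^2\rangle\le5/2$. By (ii), (iii) and Chebyshev's inequality,
\[
\langle U_b\rangle\le\langle r^2U_b\rangle\langle r^{-2}\rangle,\qquad
\langle r^2U_b\rangle\langle U_b^{-1}\rangle\le\langle r^2\rangle .
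\]
Therefore
\begin{equation}\label{Pi}
\langle U_b\rangle\langle U_b^{-1}\rangle\le5/2 .
\end{equation}

Let $F=\tau/(su_P)$, so that $\langle F\rangle=1$, $\langle F^2\rangle=s^{-2}$ and $\langle U_bF\rangle=b$. On functions orthogonal to $u_P$ we have $H_1-E_P\ge b+d$. Equation~(\ref{partners}) then gives $\int(b-U_b)\tau^2dr\ge(b+d)(1-s^2)$, which is
\begin{equation}
\langle U_bF^2\rangle\le(1-c)\langle U_bF\rangle,\qquad c=\frac db\,(s^{-2}-1).
\end{equation}
In particular $c<1$. With $\eta=(1-c)/2$ the same inequality reads $\langle U_b(F-\eta)^2\rangle\le\eta^2\langle U_b\rangle$. By the Cauchy-Schwarz inequality and Eq.~(\ref{Pi}),
\begin{equation}
(1-\eta)^2=\langle F-\eta\rangle^2\le\langle U_b(F-\eta)^2\rangle\langle U_b^{-1}\rangle\le\tfrac52\eta^2 .
\end{equation}
Thus $(1+c)/(1-c)\le\sqrt{5/2}$, which gives
\begin{equation}\label{s}
s^2\ge\frac{d}{d+c_0b},\qquad c_0=\frac{7-2\sqrt{10}}{3}\simeq0.225 .
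\end{equation}

We come finally to $T$ and $X$. Equation~(\ref{sumrules}) gives $\langle r^2\rangle_{1S}\le3/a$, and the uncertainty relation then gives $\langle p^2\rangle_{1S}\ge3a/4$~\cite{BM}. From Eq.~(\ref{parts}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{X}
X=2\omega^{3/2}\int\xi\tau\,dr\le\sqrt{\frac{12\omega^3}{a}} .
\end{equation}
By (iv), $\tau/\xi$ is never below its value at the origin. With $V'\ge0$ and the virial theorem, this gives
\begin{equation}\label{Tlow}
T=\frac1{\sqrt\omega}\int u_1\tau V'dr\ge\frac\rho3\langle rV'\rangle_{1S}=\frac{2\rho}{3}\langle p^2\rangle_{1S}\ge\frac{\rho a}{2}.
\end{equation}
For the opposite bound we write
\[
T=\int r^2R'\,(hR)'\,dr=(\phi^2)_{12}+\sqrt\omega\int u_1\tau\phi\,dr=\frac1{\sqrt\omega}\int u_1\tau\,\phi\,(\omega-U_b)\,dr .
\]
Here $U_a$ decreases while $\omega-U_b$ increases. Chebyshev's inequality and Eqs.~(\ref{means}) and (\ref{Ua}) give
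\begin{equation}\label{Tup}
T=\frac{X}{4\omega^2}\big\langle U_a(\omega-U_b)\big\rangle_{\xi\tau}\le\frac{X}{4\omega^2}\langle U_a\rangle_{\xi\tau}^2\le\frac{a^2X}{4\omega^2}.
\end{equation}

We can now state the final results, in which $\mu$ is restored. For the E1 channels, Eqs.~(\ref{fupper}), (\ref{D}), (\ref{z}) and (\ref{s}) give
\begin{equation}\label{E1final}
\frac{b(3a+b)^2}{\omega^3}\,\frac{d}{d+c_0b}\;\le\; f\;\le\;\frac12\left[\sqrt{1+\frac{24}{1+\Lambda}}-1\right].
\end{equation}

For the M1 channel we use Eqs.~(\ref{gid}) and (\ref{virial}) to rewrite Eq.~(\ref{amp}) as
\begin{equation}\label{positive}
-\mathcal A=g_1\frac{\rho\Delta_1}{\omega}+\frac{g_2T}{3}+\frac{\mu g_3}{3}(rV'-V-rV_2')_{12}+\frac{g_1C}{3M}.
\end{equation}
By Eq.~(\ref{V2}), both $rV_2'$ and $rV'-V-rV_2'$ decrease. Their matrix elements are then nonnegative by Eq.~(\ref{parts}), so no term in Eq.~(\ref{positive}) can cancel another. The lower bound follows by dropping the last two terms and using Eq.~(\ref{Tlow}). For the upper bound we drop the $C$ term in Eq.~(\ref{amp}) and use Eq.~(\ref{Tup}). The resulting coefficient of $X$ is positive because $\omega\le2a$, so Eq.~(\ref{X}) applies. We obtain
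\begin{equation}\label{M1final}
\frac{g_2\rho a}{6}\;\le\;|\mathcal A|-g_1\frac{\sqrt{\Delta_1\Delta_2}}{\omega}\;\le\;
\sqrt{\frac{\omega^3}{12a}}\left[\Big(4\mu g_3+\frac{g_1}{M}\Big)\frac{a^2}{\omega^2}-\mu g_3\right].
\end{equation}

Solvable cases provide a check. The oscillator is outside Eq.~(\ref{class}) but has properties (i)--(v). It turns Eqs.~(\ref{fupper}), (\ref{z}) and (\ref{X})--(\ref{Tup}) into equalities, and the Coulomb potential also saturates Eq.~(\ref{Tup}). For $V=r$ and $2\mu=1$ one has $\omega=1.750$, $a=1.023$ and $\rho=1$~\cite{QR}. The exact values are $X=24/\omega^2=7.84$ and $T=2/\omega^2=0.653$, while our bounds are $X\le7.93$ and $0.51\le T\le0.67$.

\section{Results and discussions}

We take $M_{B_c}=6274.5$ MeV and $M_{B_c(2S)}=6871.2$ MeV~\cite{PDG}, and $\Delta_1=64.5^{+1.7}_{-2.0}$ MeV~\cite{ATLAS}. The weighted mean of the $2S$ peak separations in Refs.~\cite{CMS,LHCb2S} is $\Delta_1-\Delta_2=30.2\pm1.1$ MeV. This gives $\Delta_2=34.3$ MeV and $\rho=0.729$. The spin-averaged $1S$ and $2S$ masses are 6322.8 and 6896.9 MeV, so $\omega=574.1$ MeV. The quark masses are those of Refs.~\cite{Wang,Wan}, $m_c=1.62$ GeV and $m_b=4.96$ GeV.

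Two inputs are not yet measured directly. The $1P$ states are not resolved in Ref.~\cite{LHCb1P}, so we give results for three values of their spin average $\overline M_{1P}$. For the E1 channels we also assume $\overline M_{2P}\ge7100$ MeV, as found in Refs.~\cite{Ei,Ebert03,God}. This means $d=203$ MeV.

Table~\ref{bounds} lists the values of Eqs.~(\ref{E1final}) and (\ref{M1final}). For $\overline M_{1P}=6750$ MeV they are
\begin{equation}
1.6~{\rm keV}\le\Gamma_{B_c^\ast\gamma}\le5.9~{\rm keV},\qquad 1.36\le f\le1.79 .
\end{equation}
The freedom in the potential thus moves the E1 widths by at most $14\%$ from the middle of their interval. The classical limit is $f\le2$.

The errors of the hyperfine splittings change the M1 limits by less than $10\%$. Lowering the $2P$ limit to 7050 MeV only widens the E1 interval to $1.30\le f\le1.81$. The charm mass matters more. For $m_c=1.5$ (1.8) GeV the M1 interval becomes $2.0$--$7.9$ ($1.1$--$4.1$) keV, and the E1 widths change by $+13\%$ ($-16\%$).

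Table~\ref{compare} compares the bounds with earlier work. The values of $S$ listed there differ by a factor of five, partly because of different masses, while the ends of our interval differ by a factor of 1.3. Our lower limit for $B_c^\ast\gamma$ is eight times the result of Ref.~\cite{Wang} and eleven times that of Ref.~\cite{Wan}.

Equation~(\ref{terms}) shows two ways in which a model can give a much smaller M1 width. The usual overlap formula keeps only $\mathcal A_1$. Its two parts are $-0.028$ GeV$^{-1}$ and at most about $+0.036$ GeV$^{-1}$, so they tend to cancel, although the omitted terms are of the same order. Also, a Lorentz-scalar confining potential $V_s$, as used in Refs.~\cite{Wang,Wan}, adds $-g_2(V_s)_{12}>0$ to the negative amplitude $\mathcal A$. This is the operator excluded in Ref.~\cite{BJV}. The screened scalar kernels of those papers are outside our assumptions.

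The channel $B_c^\ast(2S)\to B_c\gamma$ offers a test which does not depend on this point. Its width is $\alpha k^3\mathcal A'^2/3$, where $\mathcal A'$ differs from $\mathcal A$ only in the sign of the hyperfine term. Whatever the shape or Lorentz structure of the confinement, we have at this order
\begin{equation}
|\mathcal A|+|\mathcal A'|\ge\frac{2g_1\sqrt{\Delta_1\Delta_2}}{\omega}=0.056~{\rm GeV}^{-1}.
\end{equation}
The two form factors of Ref.~\cite{Wan} have the same normalization and add up to $0.023$ GeV$^{-1}$.

Our inequalities are exact for the amplitudes in Eqs.~(\ref{E1}) and (\ref{amp}). They are not bounds in full QCD. They do not control higher orders in $v^2$ and $\alpha_s$, coupled channels, or nonperturbative $1/m^3$ magnetic operators beyond Eq.~(\ref{Hs}). To judge these effects we apply the same formulas and quark masses to $b\bar b$ and $c\bar c$, using the data of Ref.~\cite{PDG}. As Table~\ref{onia} shows, all three M1 widths lie inside their intervals, and so do the bottomonium E1 matrix elements. The charmonium E1 values of $D^2$ are below the interval by up to $40\%$, which we attribute to relativistic corrections. The physical E1 widths of $B_c(2S)$ may therefore lie somewhat below our lower limit. By contrast, an M1 width of 0.19 keV would require the neglected terms to cancel about two thirds of the smallest allowed amplitude.

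In summary, we have bounded the three main EM widths of $B_c(2S)$ on both sides without choosing a potential. For the E1 channels we have strengthened the sum-rule limit and found a lower limit within $25\%$ of it. For the M1 channel the leading amplitude is a sum of terms of one sign, and the measured hyperfine splittings place the width at a few keV. The $B_c^\ast\gamma$ mode, with its photon of 512 MeV, should then be comparable to the $1P_1\gamma$ mode and is worth searching for at the LHC.

\begin{table}[ht]
\caption{Bounds for $B_c(2S)$, rounded outwards. Only the last two rows need the mixing angle and the individual $1^+$ masses. There we use $\theta=23.2^\circ$~\cite{Wang} and the masses 6743 and 6750 MeV~\cite{Ebert11}, shifted by $\mp15$ MeV in the outer columns.}
\label{bounds}
\centering
\begin{tabular}{lccc}
\hline\hline
$\overline M_{1P}$ (MeV)&6735&6750&6765\\ \hline
$a$ (MeV)&412.2&427.2&442.2\\
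$b$ (MeV)&161.9&146.9&131.9\\
$|\mathcal A|$ (GeV$^{-1}$)&0.040--0.073&0.040--0.078&0.041--0.083\\
$f$&1.41--1.84&1.36--1.79&1.29--1.73\\
$S$ ($10^{-3}$ GeV$^{-2}$)&6.1--8.0&6.5--8.6&6.9--9.3\\ \hline
$\Gamma_{B_c^\ast\gamma}$ (keV)&1.5--5.2&1.6--5.9&1.6--6.8\\
$\Gamma_{1P_1\gamma}$ (keV)&2.7--3.6&2.0--2.8&1.5--2.1\\
$\Gamma_{1P_1'\gamma}$ (keV)&12.7--16.6&9.5--12.6&6.8--9.2\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Widths (keV) and $S$ ($10^{-3}$ GeV$^{-2}$) compared with model results, as compiled in Refs.~\cite{Wang,Wan}. Each model value of $S$ is formed with the meson masses of that model.}
\label{compare}
\centering
\begin{tabular}{lcccccccc}
\hline\hline
&Ours&\cite{Wang}&\cite{Ei}&\cite{Ger}&\cite{Ful}&\cite{God}&\cite{Ridwan}&\cite{Wan}\\ \hline
$B_c^\ast\gamma$&1.6--5.9&0.192&0.093&0.096&0.139&0.3&1.38&0.140\\
$1P_1\gamma$&2.0--2.8&2.24&0.0&1.9&6.4&1.3&--&--\\
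$1P_1'\gamma$&9.5--12.6&11.4&5.2&15.9&13.1&6.1&--&--\\
$S$&6.5--8.6&16.2&3.1&6.8&9.6&6.3&--&--\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The same bounds for quarkonia, with $\overline M_{2P}\ge10260$ MeV for $b\bar b$ and $\overline M_{2P}\ge3900$ MeV for $c\bar c$. The measured ranges of $D^2$ cover the central values of the three $2^3S_1\to1^3P_J$ lines.}
\label{onia}
\centering
\begin{tabular}{lcc}
\hline\hline
Quantity&Bounds&Experiment or lattice\\ \hline
$\Gamma(\Upsilon(2S)\to\eta_b\gamma)$ (eV)&7--33&$\simeq18$~\cite{PDG}\\
$\Gamma(\psi(2S)\to\eta_c\gamma)$ (keV)&0.02--3.6&$\simeq1.0$~\cite{PDG}\\
$\Gamma(\eta_c(2S)\to J/\psi\gamma)$ (keV)&14--35&$15.7\pm5.7$~\cite{BKS}\\
$D^2$ for $b\bar b$ (GeV$^{-2}$)&2.1--2.9&2.4--2.8~\cite{PDG}\\
$D^2$ for $c\bar c$ (GeV$^{-2}$)&5.5--7.4&3.3--5.5~\cite{PDG}\\
\hline\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
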